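\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\vr}{{\rm v}}
\newcommand{\vc}{{\rm v}_{\rm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bg}{\bar\gamma}
\newcommand{\tg}{\tilde g}
\newcommand{\dt}{\partial_t}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title{Second order stochastic target problems with market impact in arbitrary dimension}
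\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the super-hedging price in the market impact model of Bouchard, Loeper, Soner and Zhou for any number of assets, under a gamma constraint given by a Hessian. The generator need not be convex, differentiable or monotone in the gamma. For every initial position, the price is an explicit transform of the unique viscosity solution of an equation in Legendre variables. The price of a covered option only retains the convex envelope of this solution. It solves the usual pricing equation if the generator is convex at infinity in each rank-one direction, which is automatic for one asset. For homogeneous models that are uniformly parabolic in the Legendre variables, this condition is also necessary. The proof uses neither dynamic programming nor regularity theory, and it constructs almost optimal hedges with continuous bounded controls.
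\end{abstract}

\section{Introduction}

Hedging a large option position moves the price of the underlying assets. Following \cite{Lo,BLZ1,BLZ2}, Bouchard, Loeper, Soner and Zhou \cite{BLSZ} describe this feedback by an abstract model. The price $X$, the number of shares held $Y$ and the book value $V$ of the portfolio satisfy
\begin{equation}\label{dyn}
\begin{aligned}
dX_s&=\mu(s,X_s,\gamma_s,b_s)\,ds+\sigma(s,X_s,\gamma_s)\,dW_s,\\
dY_s&=b_s\,ds+\gamma_s\,dX_s,\\
dV_s&=F(s,X_s,\gamma_s)\,ds+Y_s\cdot dX_s .
\end{aligned}
\end{equation}
The controls $(b,\gamma)$ are bounded, and $\gamma$ must stay below a threshold $\bg$, at which the volatility typically explodes. The option is \emph{covered} if its seller may choose the initial position. For one asset, it is proved in \cite{BLSZ} that the least initial value ensuring $V_T\ge g(X_T)$ then solves
\begin{equation}\label{old}
\min\{-\dt\vp-\bar F(\cdot,D^2\vp),\ \bg-D^2\vp\}=0,
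\qquad \bar F:=\tfrac12\tr(\sigma\sigma^\top\gamma)-F .
\end{equation}

The geometric dynamic programming principle could not be established in this model, see \cite{BLZ2}. The known proofs of the upper bound therefore go through smooth supersolutions. In \cite{BLZ2} these come from mollification, which requires $\bar F$ to be convex. In \cite{BLSZ} they come from one-dimensional a priori estimates. Neither route extends to non-convex models with several assets, where classical solutions cannot be expected, see \cite{NV}.

In this paper we find the price for any number of assets. It is in general not given by \eqref{old}. To describe the answer, suppose that all the assets are constrained and that $\bg=D^2\Gamma$ for a convex function $\Gamma$. Set
\[
H(t,x,N):=\inf\big\{\bar F\big(t,x,\bg(x)-\tilde N^{-1}\big):\ \tilde N>N,\ \tilde N>0\big\}
\]
for \emph{every} symmetric matrix $N$, and let $w(t,q)$ be the viscosity solution of
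\begin{equation}\label{new}
-\dt w-H(t,Dw,D^2w)=0,\qquad w(T,\cdot)=(\Gamma-g)^*,
\end{equation}
where $*$ is the Legendre transform. Theorem \ref{main} states that the super-hedging price for the initial position $y$, and the covered price, are
\[
\vr(t,x,y)=w(t,q)+\Gamma(x)-q\cdot x\ \text{ with }q=D\Gamma(x)-y,
\qquad \vc=\Gamma-w^* .
\]
The theorem also covers markets in which only some assets are constrained.

As long as $w$ is convex, \eqref{new} is the Legendre transform of the usual pricing equation. But $w$ can lose its convexity. Its non-convex part is invisible in the covered price at that date, and yet it affects the covered price at earlier dates. Theorem \ref{crit} says when this happens. The covered price solves the usual equation if the monotone envelope of $\bar F$ becomes convex as $\gamma\to-\infty$ in any rank-one direction. This holds for one asset and for convex $\bar F$, which explains the results of \cite{BLSZ,BLZ2}. For homogeneous models that are uniformly parabolic in the variables of \eqref{new}, the condition is also necessary.

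The proof has three parts. First, the Legendre variables turn the problem into another second order target problem, in which the gamma is constrained from \emph{below}. Second, under such a constraint the hedger can pass from one local smooth supersolution to another, with a continuous position and at no cost. This gives the upper bound. Third, a matching lower bound follows from a Lyapunov function and a change of measure. Perron's method closes the gap between the two.

Let us place this among earlier works. Loeper \cite{Lo} used the Legendre transform to study the regularity of \eqref{old} for one asset. The variable $q$ encodes the unperturbed price that appears in \cite{BLZ1}. Bouchard and Tan \cite{BT} treat path-dependent options on one asset, starting from the convex dual problem. Gamma constraints in several dimensions, without impact, were studied in \cite{CST}. The monotone envelope of the generator appears in \cite{CST,CSTV}, with lower bounds based on the small time behavior of double stochastic integrals. Soner and Touzi \cite{ST} derived the dynamic programming equation of second order target problems with continuous controls. When no asset is constrained our equation is of their type, and we claim no novelty for that case. A related game in discrete time is studied in \cite{KS}. Our use of Perron's method in place of dynamic programming follows \cite{BS,Si}, and gluing local feedbacks is in the spirit of \cite{AB}. The convexity argument of Section \ref{sec:cov} follows Alvarez, Lasry and Lions \cite{ALL}. Our condition at infinity is the counterpart of the criterion of Lions and Musiela \cite{LM} for the preservation of convexity.

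Section \ref{sec:model} presents the model. The price is characterized in Section \ref{sec:pde}, and Section \ref{sec:cov} is devoted to the usual pricing equation.

\medskip
\noindent{\bf General notations.} We work on the Wiener space of a $d$-dimensional Brownian motion $W$, with its augmented filtration. We write $\circ$ for Stratonovich integration and $O(1)$ for a bounded predictable process. The set of symmetric $d\times d$ matrices is $\Sd$. The operators $D$, $D^2$, $*$ and $\conv$ (convex envelope) act on the space variable. Viscosity solutions are defined with smooth test functions and extrema relative to $[0,T)\times\R^d$. The constant $C$ may change from line to line.

\section{Market impact model with several assets}\label{sec:model}

Fix $0\le m\le d$. The first $m$ assets are subject to the gamma constraint. We write $x=(x',x'')\in\R^m\times\R^{d-m}$ and denote by $\gamma_{11},\gamma_{12},\gamma_{21},\gamma_{22}$ the corresponding blocks of $\gamma\in\Sd$. Let $\Gamma\in C^\infty(\R^m)$ have bounded derivatives of every order $\ge2$, and assume that $\bg:=D^2\Gamma$ is uniformly positive definite. This includes constant matrices and diagonal matrices with entries $1/f_i(x_i)$, for smooth $f_i$ with suitable bounds. Set
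\begin{align*}
\Dc&:=\{(t,x,\gamma)\in[0,T]\times\R^d\times\Sd:\ \gamma_{11}<\bg(x')\},\\
\Dc_k&:=\{(t,x,\gamma)\in\Dc:\ |\gamma|\le k,\ \gamma_{11}\le\bg(x')-I/k\}.
\end{align*}
The maps $\mu:\Dc\times\R^d\to\R^d$, $\sigma:\Dc\to\R^{d\times d}$ and $F:\Dc\to\R$ are continuous. We assume that $\mu$ and $\sigma$ are locally Lipschitz in $(x,\gamma,b)$, uniformly in $t$, and that $\mu,\sigma,\sigma^{-1},F$ are bounded on $\Dc_k\times\{|b|\le k\}$ for each $k$. The payoff $g:\R^d\to\R$ is uniformly continuous.

An \emph{admissible strategy} on $[t,T]$ is an adapted solution of \eqref{dyn} in which $\gamma$ is $\Sd$-valued, $d\gamma_s=\beta_sds+\alpha_sdW_s$, the processes $b,\alpha,\beta$ are predictable and bounded, and $(\cdot,X,\gamma)$ stays in some $\Dc_k$. It is \emph{super-hedging} if $V_T\ge g(X_T)$ a.s. For $t<T$ we define
\begin{align*}
\vr(t,x,y)&:=\inf\{v:\text{ a super-hedging strategy has }(X_t,Y_t,V_t)=(x,y,v)\},\\
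\vc(t,x)&:=\inf_{y\in\R^d}\vr(t,x,y).
\end{align*}

\begin{remark}
For $d=1$, the cases $m=1$ and $m=0$ are the two regimes $\bg<\infty$ and $\bg\equiv\infty$ of \cite{BLSZ}. That paper allows $\bg$ to depend on time and the coefficients to grow linearly, which we do not. It asks $(b,\alpha,\beta)$ to be continuous, and we shall see that this does not change the price. We drop its conditional modulus of continuity on the controls. As printed, with a modulus of order $\delta$ over intervals of length $\delta$, it would force $\alpha=0$.
\end{remark}

\begin{example}[Linear impact]\label{ex:lin}
Let $m=d$. Let the unperturbed volatility $\sigma_\circ(t,x)$ be Lipschitz and bounded, with bounded inverse. Suppose that an order $dY$ moves the prices by $f(X)dY$, with $f=\bg^{-1}$. The model of \cite{BLZ2,Lo} becomes
\[
\sigma=(I-f\gamma)^{-1}\sigma_\circ,\qquad F=\tfrac12\tr(\sigma^\top\gamma f\gamma\sigma).
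\]
With $N=(\bg-\gamma)^{-1}$ one finds $\sigma=N\bg\sigma_\circ$ and $\bar F=\frac12\tr[\sigma_\circ\sigma_\circ^\top(\bg N\bg-\bg)]$. The quantity $D\Gamma(X)-Y$ is not changed by the impact of a trade. It equals $D\Gamma$ evaluated at the price that would prevail after liquidation.
\end{example}

\section{PDE characterization}\label{sec:pde}

If $\vp$ is smooth and $Y=D\vp(\cdot,X)$, then $\gamma=D^2\vp(\cdot,X)$ and $V-\vp(\cdot,X)$ has the dynamics $-(\dt\vp+\bar F(\cdot,D^2\vp))ds$. A smooth supersolution can therefore be followed without loss. In general only local ones are available, and the hedger must pass from one to the next. He cannot jump to the new delta, and he must stay above the new function however fast $X$ moves. This may require a large positive gamma, which the constraint forbids. A lower bound on the gamma would be harmless, so we change variables to reverse the constraint.

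Given $(x,y,\gamma)$ with $B:=\bg(x')-\gamma_{11}>0$, set
\begin{equation}\label{cov}
\begin{gathered}
q:=(D\Gamma(x')-y',\,x''),\qquad p:=(x',\,y''),\\
N:=\begin{pmatrix}B^{-1}&B^{-1}\gamma_{12}\\ \gamma_{21}B^{-1}&\gamma_{22}+\gamma_{21}B^{-1}\gamma_{12}\end{pmatrix}.
\end{gathered}
\end{equation}
This is a bijection onto $\R^d\times\R^d\times\Nc$, where
\[
\Nc:=\{N\in\Sd:\ N_{11}>0\}.
\]
The set $\Nc$ is open, convex, and stable under the addition of non-negative matrices. The triple $(t,x,\gamma)$ stays in some $\Dc_k$ if and only if $N$ stays in a compact subset of $\Nc$. On such a subset,
\begin{equation}\label{A}
N\ge A+aI,\quad\text{where } A:={\rm diag}(aI_m,-a^{-1}I_{d-m})\in\Nc,
\end{equation}
provided that $a>0$ is small enough. Define
\begin{align*}
G(t,q,p,N)&:=\bar F(t,x,\gamma), && N\in\Nc,\\
H(t,q,p,N)&:=\inf\{G(t,q,p,\tilde N):\ \tilde N\in\Nc,\ \tilde N>N\}, && N\in\Sd,\\
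\tg(q)&:=\sup_{x'\in\R^m}\{q'\cdot x'-\Gamma(x')+g(x',q'')\}.
\end{align*}
The function $G$ is continuous, and it is bounded when $N$ ranges over a compact subset of $\Nc$. The function $H$ takes values in $[-\infty,\infty)$, is upper semicontinuous and non-decreasing in $N$, and satisfies $H\le G$ for $N\in\Nc$. Our equation is
\begin{equation}\label{pde}
-\dt w-H(\cdot,Dw,D^2w)=0\quad\text{on }[0,T)\times\R^d .
\end{equation}

From now on we assume the following.
\begin{itemize}
\item[(A1)] For each $N_0\in\Nc$, $G$ is bounded from below on $\{N\ge N_0\}$.
\item[(A2)] There is $L>0$ such that $G(s,\cdot)\le G(t,\cdot)+L|s-t|(1+|G(t,\cdot)|)$ for all $s,t$.
\item[(A3)] For each $c>0$ there is a non-decreasing $\omega_c:[0,\infty)\to[0,\infty]$ with $\omega_c(0+)=0$ such that, if $G(t,q,p,N)\le c$ and $r\ge0$,
\[
G(t,\tilde q,\tilde p,N+rI)\le \max\{G(t,q,p,N),-c\}+\omega_c(r+|\tilde q-q|+|\tilde p-p|).
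\]
\end{itemize}
Conditions (A2) and (A3) play the role of the bound on $\dt\bar F/\bar F$ and of the uniform continuity on sublevel sets in \cite{BLSZ}. They serve only for the continuity of $H$ and for comparison.

\begin{remark}
Conditions (A1) and (A3) hold if $G$ is uniformly continuous on each set $\{|N|\le c\}$ and tends to $+\infty$ uniformly as $|N|\to\infty$. No convexity or monotonicity is involved. All three conditions hold in Example \ref{ex:lin}. They also hold for $m=d$, $F=0$ and $\sigma=\sigma_\circ$, the frictionless market with a gamma constraint.
\end{remark}

\begin{theo}\label{main}
Equation \eqref{pde} has a unique continuous viscosity solution $w$ such that $w-\tg$ is bounded and $w(t,\cdot)\to\tg$ uniformly as $t\uparrow T$. For $t<T$, $x,y\in\R^d$ and $q$ as in \eqref{cov},
\begin{align*}
\vr(t,x,y)&=w(t,q)+\Gamma(x')-q'\cdot x',\\
\vc(t,x)&=\Gamma(x')+\min_{q'\in\R^m}\{w(t,q',x'')-q'\cdot x'\}.
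\end{align*}
These prices are unchanged if $b$, $\alpha$ and $\beta$ are required to be continuous.
\end{theo}

In particular $w$ is itself a price. Up to an explicit change of variables it is $\vr(\cdot,\cdot,0)$, the price of the option when the premium is paid in cash.

\subsection{The target problem in the new variables}

Let $\Cc$ be the set of smooth functions $\psi$ on $[0,T]\times\R^d$ all of whose derivatives, except possibly $\psi$ and $D\psi$, are bounded. If $D^2\psi\in\Nc$, we write
\[
\Lc\psi:=\dt\psi+G(\cdot,D\psi,D^2\psi).
\]
Given an admissible strategy, let $(Q,P,N)$ be the image of $(X,Y,\gamma)$ under \eqref{cov}, and set
\[
\Psi:=V-\Gamma(X')+Q'\cdot X' .
\]

\begin{lemme}\label{lem:dyn}
The process $N$ stays in a compact subset of $\Nc$ and is an It\^o process with bounded coefficients. For a matrix process $\Sigma$ which is bounded and has a bounded inverse,
\begin{gather*}
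dQ=\Sigma\,dW+O(1)ds,\qquad dP=N\,dQ+O(1)ds,\\
d\Psi=P\circ dQ-G(s,Q,P,N)ds .
\end{gather*}
If $\psi\in\Cc$, $\Delta:=P-D\psi(\cdot,Q)$ and $\Theta:=N-D^2\psi(\cdot,Q)$, then $\Theta$ is a bounded It\^o process with bounded coefficients, $d\Delta=\Theta\Sigma\,dW+O(1)ds$, and
\begin{equation}\label{ito}
d(\Psi-\psi(s,Q))=\Delta\cdot dQ+\big[\tfrac12\tr(\Sigma\Sigma^\top\Theta)-G(s,Q,P,N)-\dt\psi(s,Q)\big]ds .
\end{equation}
\end{lemme}

\begin{proof}
Up to terms $O(1)ds$, It\^o's formula gives
\[
dQ=J\,dX,\qquad dP=\begin{pmatrix}I&0\\ \gamma_{21}&\gamma_{22}\end{pmatrix}dX=NJ\,dX,
\qquad J:=\begin{pmatrix}B&-\gamma_{12}\\0&I\end{pmatrix}.
\]
We take $\Sigma=J\sigma$. Since $dV=Y\circ dX-\bar F\,ds$,
\[
d\Psi=(Y'-D\Gamma(X')+Q')\circ dX'+X'\circ dQ'+Y''\circ dX''-\bar F\,ds,
\]
and the first term vanishes. The other assertions follow from It\^o's formula.
\end{proof}

\begin{lemme}\label{lem:face}
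An admissible strategy is super-hedging if and only if $\Psi_T\ge\tg(Q_T)$ a.s.
\end{lemme}

\begin{proof}
Sufficiency follows by taking $x'=X'_T$ in the definition of $\tg$. Conversely, fix $\bar x\in\R^m$ and $R>0$, and put $Z:=\Psi-Q'\cdot\bar x$. Then
\[
dZ=(X'-\bar x)\cdot dQ'+P''\cdot dQ''+O(1)ds .
\]
For small $\delta>0$, let $E$ be the event $\{|Q_{T-\delta}|+|P_{T-\delta}|\le R\}$ and let $e:=(\bar x-X'_{T-\delta}){\bf 1}_E$. By Girsanov's theorem there is an equivalent measure under which $X$ has drift $(e/\delta,0)$ on $[T-\delta,T]$. We estimate conditional expectations at time $T-\delta$ under this measure, on $E$, with constants independent of $\delta$.

The drift of $Q'$ is $Be/\delta+O(1)$ and that of $Q''$ is zero. Moreover, $X'_s-\bar x$ equals $-e(T-s)/\delta$ plus a martingale of size $\sqrt\delta$ in $L^2$. Since $B\ge0$, the conditional expectation of $Z_T-Z_{T-\delta}$ is at most $C\sqrt\delta$. On the other hand,
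\[
Z_T\ge g(X_T)-\Gamma(X'_T)+Q'_T\cdot(X'_T-\bar x).
\]
Here $Q'_T$ is bounded in $L^2$, and $X_T-(\bar x,Q''_{T-\delta})$ has size $\sqrt\delta$ in $L^2$. Hence $Z_{T-\delta}\ge g(\bar x,Q''_{T-\delta})-\Gamma(\bar x)-o(1)$ on $E$, with a deterministic $o(1)$. Let $\delta\to0$ and then $R\to\infty$ along sequences, and take the supremum over rational $\bar x$.
\end{proof}

\begin{lemme}\label{lem:geps}
For each $\eps>0$ there is a time-independent $g_\eps\in\Cc$ such that $|g_\eps-\tg|\le\eps$ and $D^2g_\eps$ takes values in a compact subset of $\Nc$.
\end{lemme}

\begin{proof}
With $z=D\Gamma^*(q')$,
\[
h(q):=\tg(q)-\Gamma^*(q')=\sup_{\xi}\big\{g(z+\xi,q'')-[\Gamma(z+\xi)-\Gamma(z)-D\Gamma(z)\cdot\xi]\big\}.
\]
The supremum can be restricted to a fixed ball, so $h$ is uniformly continuous. A mollification $h_R$ of $h$ at scale $R$ is at bounded distance from $h$, and $D^2h_R\to0$ uniformly as $R\to\infty$. Fix $R$ such that $g^1:=\Gamma^*(q')+h_R$ is uniformly convex in $q'$. Let $g^2$ be a mollification of $\tg$ with an even kernel, at a scale so small that $|g^2-\tg|\le\eps/2$. It is convex in $q'$. Both functions belong to $\Cc$, and $g_\eps:=\kappa g^1+(1-\kappa)g^2$ works for small $\kappa>0$.
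\end{proof}

The next objects replace smooth sub- and supersolutions.

\begin{defi}
Consider a finite family $(\vp_j,O_j)_{j\ge0}$ with $\vp_j\in\Cc$ and $O_0=[0,T]\times\R^d$. For $j\ge1$, the set $O_j$ is relatively open in $O_0$ and has compact closure in $[0,T)\times\R^d$. We write $\partial O_j$ for its relative boundary.

The function $u(z):=\min\{\vp_j(z):z\in O_j\}$ is an \emph{upper patchwork} if $u(T,\cdot)\ge\tg$ and, for all $j$:
\begin{itemize}
\item $\vp_j>u$ on $\partial O_j$;
\item $D^2\vp_j$ takes values in a compact subset of $\Nc$, and $\Lc\vp_j<0$ on $\bar O_j$.
\end{itemize}

The function $u(z):=\max\{\vp_j(z):z\in O_j\}$ is a \emph{lower patchwork} if $u(T,\cdot)\le\tg$ and there is $r>0$ such that, for all $j$:
\begin{itemize}
\item $\vp_j<u$ on $\partial O_j$;
\item $\dt\vp_j(z)+G(z,p,N)\ge r$ whenever $z\in O_j$, $|p-D\vp_j(z)|\le r$, $N\in\Nc$ and $N\ge D^2\vp_j(z)-rI$.
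\end{itemize}
\end{defi}

We call $j$ \emph{active} at $z$ if $z\in O_j$ and $\vp_j(z)=u(z)$. An index $j$ is not active near $\partial O_j$, so patchworks are continuous. For small $\eta>0$,
\begin{equation}\label{eta}
|\vp_j-u|>\eta\ \text{ on }\partial O_j,\ \text{ for all }j.
\end{equation}
A continuous path starting in $O_j$ then stays in $O_j$ as long as $|\vp_j-u|\le\eta$ along it.

Both bounds use a slowly varying cut-off. Fix a smooth $\vartheta:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Given $\eps,\rho\in(0,1)$, the function $\zeta(z):=\vartheta(1+\kappa\log(|z|/\rho))$ with $\kappa$ small satisfies, for some $\rho_1\in(0,\rho)$,
\begin{equation}\label{cut}
\zeta=1\text{ for }|z|\le\rho_1,\quad \zeta=0\text{ for }|z|\ge\rho,\quad |z||D\zeta|+|z|^2|D^2\zeta|\le\eps .
\end{equation}

\subsection{Lower bound and comparison}

\begin{prop}\label{prop:low}
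Let $u$ be a lower patchwork. Every super-hedging strategy on $[t,T]$ with deterministic initial data satisfies $\Psi_t\ge u(t,Q_t)$.
\end{prop}

\begin{proof}
Fix $\eta$ as in \eqref{eta} and set $\tau_0:=t$. Let $j_i$ be the smallest index active at $(\tau_i,Q_{\tau_i})$. Let $\tau_{i+1}$ be the first later time at which $u-\vp_{j_i}=\eta$ along $(\cdot,Q)$, or $T$ if there is none. By continuity of the paths, $\tau_i=T$ for large $i$, a.s. On $[\tau_i,\tau_{i+1})$, and at $T$ for the last interval, define $\Delta$ and $\Theta$ as in Lemma \ref{lem:dyn} with $\psi=\vp_{j_i}$, and set
\[
Z:=\Psi-\vp_{j_i}(\cdot,Q)-\Lambda(\Delta,\Theta),\qquad
\Lambda(\Delta,\Theta):=\tfrac12\zeta(\Delta)\,\Delta\cdot h(\Theta)\Delta .
\]
Here $h(\Theta):=\int_0^ne^{-s\Theta}ds$, so that $\Theta h(\Theta)=I-e^{-n\Theta}$. Between the switching times, write $dZ=\nu\,ds+\xi\cdot dW$. We choose $n$, and then the parameters $\eps,\rho$ of $\zeta$, so that $\nu\le C|\xi|$.

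\emph{Step 1. Choice of $n$.} We claim that, for large $n$,
\begin{equation}\label{neg}
\tfrac12\tr(\Sigma\Sigma^\top\Theta e^{-n\Theta})-G(\cdot,Q,P,N)-\dt\vp_{j_i}(\cdot,Q)\le0\quad\text{if }|\Delta|\le r .
\end{equation}
The trace is a combination of the numbers $\theta e^{-n\theta}$, where $\theta$ runs over the eigenvalues of $\Theta$. Its weights are bounded and bounded away from zero. Each of these numbers is at most $1/n$. If $\Theta\ge-rI$, the left side of \eqref{neg} is thus at most $C/n-r$. Otherwise one of the numbers is at most $-re^{nr}$, while $G$ and $\dt\vp_{j_i}$ are bounded along the strategy. This proves the claim, and we fix $n$.

\emph{Step 2. The diffusion coefficient.} The coefficients of $\Theta$ are bounded, and $|D_\Theta\Lambda|\le C\rho|\Delta|$. By \eqref{cut}, $|D_\Delta\Lambda-\zeta h(\Theta)\Delta|\le C\eps|\Delta|$. Therefore
\[
\big|\xi-\Sigma^\top\big[(1-\zeta)I+\zeta e^{-n\Theta}\big]\Delta\big|\le C(\eps+\rho)|\Delta|,
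\]
with $C$ independent of $\eps$ and $\rho$. The matrix in brackets is uniformly positive definite. We fix $\eps$ and $\rho$ so small that $C^{-1}|\Delta|\le|\xi|\le C|\Delta|$ and $|\Lambda|\le\eta/2$.

\emph{Step 3. The drift.} For $|\Delta|<\rho_1$, the drift of $\Lambda(\Delta,\Theta)$ is
\[
\tfrac12\tr\big(\Sigma\Sigma^\top\Theta h(\Theta)\Theta\big)+O(1)|\Delta| .
\]
By \eqref{ito} and \eqref{neg}, $\nu\le C|\Delta|$ if $|\Delta|<\rho_1\wedge r$. Elsewhere $\nu\le C(1+|\Delta|)\le C'|\Delta|$. Hence $\nu\le C|\xi|$.

\emph{Step 4. Conclusion.} At a switching time, $\vp_{j_i}$ is replaced by a value larger by $\eta$, so the jump of $Z$ is non-positive. Change the measure with the bounded Girsanov kernel $-\nu^+\xi/|\xi|^2$, taken to be zero where $\xi=0$. Under the new measure $Z_T\le Z_t+\int_t^T\xi\cdot d\tilde W$, for a Brownian motion $\tilde W$. The integral is a martingale, because $|\xi|\le C(1+|P|+|Q|)$. By Lemma \ref{lem:face}, $Z_T\ge-\eta/2$. Also $Z_t\le\Psi_t-u(t,Q_t)+\eta/2$. Taking expectations gives $\Psi_t\ge u(t,Q_t)-\eta$, and $\eta$ is arbitrarily small.
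\end{proof}

We turn to comparison. Suppose that $H(t,q,p,N)\le a$ with $|a|<c$. Applying (A2) and (A3) to almost minimal matrices in the definition of $H$, we obtain
\begin{align}
H(s,q,p,N)&\le a+L|s-t|(1+|a|)&&\text{if }L|s-t|\le1,\label{Ht}\\
H(t,\tilde q,\tilde p,\tilde N)&\le a+\omega_c(r+|\tilde q-q|+|\tilde p-p|)&&\text{if }\tilde N\le N+rI,\ r\ge0.\label{Hx}
\end{align}
In particular $H$ is lower semicontinuous, hence continuous with values in $[-\infty,\infty)$.

\begin{prop}\label{prop:comp}
Let $T_1\le T$. On $[0,T_1)\times\R^d$, let $u_1$ be an upper semicontinuous subsolution and $u_2$ a lower semicontinuous supersolution of \eqref{pde}. Assume that $u_1-\tg$ and $\tg-u_2$ are bounded from above, and set $\varpi(t,s):=\sup_q\{u_1(t,q)-u_2(s,q)\}$. Then, for $\eps\in\R$,
\[
\limsup_{t,s\uparrow T_1}\varpi(t,s)\le\eps\quad\Longrightarrow\quad\limsup_{|t-s|\to0}\varpi(t,s)\le\eps .
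\]
The second limit includes $t=s$, so that $u_1\le u_2+\eps$.
\end{prop}

\begin{proof}
Fix $\lambda\in(0,1)$ and let $M_\delta$ be the supremum of
\[
f_\delta(t,s):=\varpi(t,s)-\lambda(T_1-t)-(t-s)^2/(2\delta).
\]
It decreases to a limit $M_0$ as $\delta\downarrow0$. It suffices to show that $M_0\le\eps$. Suppose not. If $f_\delta(t,s)\ge M_\delta-\delta$, then $(t-s)^2/(4\delta)\le M_{2\delta}-M_\delta+\delta$, which tends to $0$. We can therefore fix $\delta$ and $T_2<T_1$ such that all these pairs satisfy
\begin{equation}\label{small}
t,s<T_2,\qquad L|t-s|\,(2+|t-s|/\delta)<\lambda/2 .
\end{equation}
Let $U_i:=u_i-g_1$, with $g_1$ from Lemma \ref{lem:geps}. For $\iota,n>0$, maximize
\[
U_1(t,q)-U_2(s,\tilde q)-\lambda(T_1-t)-\frac{(t-s)^2}{2\delta}-\frac n2|q-\tilde q|^2-\iota\sqrt{1+|q|^2}
\]
over $[0,T_2]^2\times\R^{2d}$. As $n\to\infty$, the maximizers converge along a subsequence to a maximizer under the constraint $q=\tilde q$. For small $\iota$ and large $n$ in this subsequence, they thus satisfy \eqref{small}.

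We apply the theorem on sums \cite[Theorem 3.2]{CIL} in the variables $(t,q)$ and $(s,\tilde q)$. For a penalization which is quadratic in the difference of the variables, it provides elements of the closed super- and subjets with the same gradient and ordered Hessians. Put $a:=(t-s)/\delta$ and $r:=C(\iota+|q-\tilde q|)$. Since $Dg_1$ and $D^2g_1$ are Lipschitz, we get
\begin{gather*}
H(t,q,p,N)\ge\lambda-a,\qquad H(s,\tilde q,\tilde p,\tilde N)\le-a,\\
N\le\tilde N+rI,\qquad |q-\tilde q|+|p-\tilde p|\le r .
\end{gather*}
Let $c:=1+T/\delta$, which does not depend on $\iota$ or $n$. Take $\iota$ small and $n$ large, so that $\omega_c(2r)<\lambda/2$. Then \eqref{Hx}, \eqref{Ht} and \eqref{small} give $H(t,q,p,N)<\lambda-a$, a contradiction.
\end{proof}

\subsection{Construction of super-hedging strategies}

This is the central step. The hedger follows the smoothed maximum of one piece $\vp_j$ and of a paraboloid that sinks quickly. The paraboloid absorbs the error in his position. He changes pieces only when he has a surplus $\eta$ above the patchwork, and this surplus pays for making the gamma continuous.

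\begin{prop}\label{prop:up}
Let $u$ be an upper patchwork, let $\bar t<T$, $\bar q,\bar p\in\R^d$, and let $\eta$ satisfy \eqref{eta}. There is a super-hedging strategy on $[\bar t,T]$, with $b,\alpha,\beta$ continuous, such that $(Q_{\bar t},P_{\bar t},\Psi_{\bar t})=(\bar q,\bar p,u(\bar t,\bar q)+\eta)$.
\end{prop}

\begin{proof}
\emph{Step 1. Following a smooth function.} Let $\psi\in\Cc$ have its Hessian in a compact subset of $\Nc$, and suppose that $P_\tau=D\psi(\tau,Q_\tau)$ at a stopping time $\tau$. Set
\[
\vp(s,x):=\Gamma(x')+\min_{q'}\{\psi(s,q',x'')-q'\cdot x'\}.
\]
The minimizer is the unique solution of $D_{q'}\psi=x'$. In the variables \eqref{cov}, the relation $y=D\vp(s,x)$ is therefore equivalent to $p=D\psi(s,q)$. By the implicit function theorem, all derivatives of $D\vp$ are bounded and $(\cdot,D^2\vp)$ stays in some $\Dc_k$. Use the feedback
\[
\gamma=D^2\vp,\qquad b=\dt D\vp+\tfrac12\sum_{i,l}(\sigma\sigma^\top)_{il}\,\partial_i\partial_lD\vp .
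\]
The equation for $X$ has bounded, locally Lipschitz coefficients, so it has a strong solution, and $Y=D\vp(\cdot,X)$. In Lemma \ref{lem:dyn} we have $\Delta=0$, hence $\Theta=0$, and
\begin{equation}\label{track}
d(\Psi-\psi(s,Q))=-\Lc\psi(s,Q)\,ds .
\end{equation}
We say that the strategy \emph{follows} $\psi$. The controls $(b,\gamma,\alpha,\beta)$ are continuous, and their values at time $s$ depend only on the germ of $D\psi$ at $(s,Q_s)$. Their bounds depend on $\psi$ only through the compact set and the bounds on its derivatives. The same construction applies if $\psi$ is defined on $[\tau,T]\times\R^d$ and depends measurably on a parameter known at time $\tau$.

\emph{Step 2. A bounded family of supersolutions.} Let $\Kc$ be a compact set containing $(\bar t,\bar q)$ and every $O_j$ with $j\ge1$. Choose $A$ and $a$ such that \eqref{A} holds for all the Hessians $D^2\vp_j$. Let $\Xi$ be a closed ball containing $\bar p-A\bar q$ and $D\vp_j(s,q)-Aq$, for all $j$ and all $(s,q)\in\Kc$. Let $M$ be a smooth convex function with $M(r)=r^+$ for $|r|\ge\eta/4$.

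A \emph{parameter} is a triple $\pi=(z_0,\xi,j)$ with $z_0=(t_0,q_0)\in\Kc$, $\xi\in\Xi$ and $j$ active at $z_0$. For a constant $K>0$, define on $[t_0,T]\times\R^d$
\begin{align*}
\ell(s,q)&:=u(z_0)+\tfrac\eta2+\xi\cdot(q-q_0)+\tfrac12(q\cdot Aq-q_0\cdot Aq_0)-K(s-t_0),\\
\psi_\pi&:=\vp_j+M(\ell-\vp_j).
\end{align*}
Then $\psi_\pi\ge\vp_j$, and $\psi_\pi=\ell$ near $z_0$. With $\theta:=M'(\ell-\vp_j)\in[0,1]$,
\begin{align*}
\dt\psi_\pi&=(1-\theta)\dt\vp_j-\theta K,\qquad D\psi_\pi=(1-\theta)D\vp_j+\theta(\xi+Aq),\\
D^2\psi_\pi&=(1-\theta)D^2\vp_j+\theta A+M''(\ell-\vp_j)\,D(\ell-\vp_j)\otimes D(\ell-\vp_j).
\end{align*}
Since $\Xi$ is convex,
\begin{equation}\label{inv}
D\psi_\pi(s,q)-Aq\in\Xi\quad\text{for }(s,q)\in\Kc,\ s\ge t_0 .
\end{equation}
By \eqref{A}, $\ell-\vp_j$ is uniformly concave in $q$. Hence $\psi_\pi=\vp_j$ for $|q|\ge R$, with $R$ independent of $\pi$ and $K$. It follows that $D^2\psi_\pi$ takes values in a compact convex set $\Nc_0\subset\Nc$, also independent of $\pi$ and $K$.

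We claim that, for $K$ large and every $\pi$,
\begin{equation}\label{super}
\Lc\psi_\pi\le0\quad\text{on }O_j\cap\{s\ge t_0\}.
\end{equation}
Only the compact set $\bar O_j\cap\{|q|\le R\}$ matters, and there $\Lc\vp_j$ is bounded away from $0$. The function $M''$ tends to $0$ when $M'$ does. As $\theta\to0$, the pair $(D\psi_\pi,D^2\psi_\pi)$ therefore tends to $(D\vp_j,D^2\vp_j)$, uniformly in $\pi$ and $K$. So \eqref{super} holds where $\theta\le\theta_0$, for some $\theta_0>0$ independent of $\pi$ and $K$. Elsewhere $\Lc\psi_\pi\le C-\theta_0K$. This proves the claim, and we fix $K$. The functions $\psi_\pi$ now satisfy the bounds defining $\Cc$ uniformly in $\pi$.

\emph{Step 3. Gluing two members of the family.} Let $\pi=(z_0,\xi,j)$, and let $\pi'$ be a parameter with initial time at most $t_0$ such that $D\psi_{\pi'}(z_0)=D\psi_\pi(z_0)$. Let $E$ be $\psi_{\pi'}-\psi_\pi$ minus its value at $z_0$. With $\zeta$ as in \eqref{cut} and $\delta:=\rho_1^2$, set
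\[
\psi_{\pi',\pi}:=\psi_\pi+\zeta(q-q_0)\,\vartheta\big((s-t_0)/\delta\big)\,E .
\]
This function equals $\psi_{\pi'}$ plus a constant near $z_0$. It equals $\psi_\pi$ outside the cylinder $\Zc:=\{t_0\le s\le t_0+\delta,\ |q-q_0|\le\rho\}$. On $\Zc$,
\[
|E|\le C(\delta+|q-q_0|^2),\qquad |DE|\le C(\delta+|q-q_0|),
\]
with $C$ independent of $\pi',\pi,\eps,\rho$. The derivatives of $\zeta(q-q_0)$ vanish unless $\delta\le|q-q_0|^2\le1$. By \eqref{cut}, $D^2\psi_{\pi',\pi}$ is thus within $C\eps$ of a convex combination of $D^2\psi_{\pi'}$ and $D^2\psi_\pi$, hence within $C\eps$ of $\Nc_0$. We fix $\eps$ so that it lies in a compact subset of $\Nc$ independent of $\rho$. Then, for a constant $C_1$ independent of $\pi',\pi,\rho$,
\begin{equation}\label{cost}
|\psi_{\pi',\pi}-\psi_\pi|\le C_1\rho^2,\qquad \Lc\psi_{\pi',\pi}\le C_1\rho^2/\delta\quad\text{on }\Zc .
\end{equation}
Finally we fix $\rho$ so small that $4C_1\rho^2\le\eta$ and, for every $\pi$, $\vp_j-u<\eta$ on $\Zc$.

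\emph{Step 4. The strategy.} Put $\tau_0:=\bar t$. At time $\tau_i$, let $z_i:=(\tau_i,Q_{\tau_i})$, let $j_i$ be the smallest index active at $z_i$, and set
\[
\pi_i:=(z_i,\ P_{\tau_i}-AQ_{\tau_i},\ j_i).
\]
Follow $\psi_{\pi_{i-1},\pi_i}$, with $\pi_{-1}:=\pi_0$, until the first time $\tau_{i+1}$ at which $\vp_{j_i}-u=\eta$ along $(\cdot,Q)$, or until $\tau_{i+1}:=T$ if there is none.

Let us check that this can be iterated. The path stays in $O_{j_i}$ up to $\tau_{i+1}$, by \eqref{eta}. If $\tau_{i+1}<T$, then $z_{i+1}\in\Kc$, since outside $\Kc$ the index $0$ is the only one present. Moreover $z_{i+1}$ lies outside the current cylinder $\Zc$, so the function being followed equals $\psi_{\pi_i}$ near $z_{i+1}$. By \eqref{inv}, $\pi_{i+1}$ is a parameter, and $D\psi_{\pi_{i+1}}(z_{i+1})=P_{\tau_{i+1}}=D\psi_{\pi_i}(z_{i+1})$. Thus Step 3 applies.

Consecutive functions have the same gradient near the switching point, so $(b,\gamma,\alpha,\beta)$ is continuous. The bounds of Step 1 do not depend on $i$. In particular $Q$ has bounded coefficients, and it extends continuously to $\sup_i\tau_i$. Each step that ends before $T$ lasts at least $\delta$ or moves $Q$ by at least $\rho$. Hence there are a.s.\ finitely many steps, and the strategy is admissible.

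\emph{Step 5. The wealth.} Suppose that $\Psi_{\tau_i}\ge u(z_i)+\eta$, which is true for $i=0$. The function being followed has the value $u(z_i)+\eta/2$ at $z_i$. The path spends a time at most $\delta$ in $\Zc$. By \eqref{track}, \eqref{super} and \eqref{cost},
\[
\Psi_s\ge\psi_{\pi_i}(s,Q_s)+\tfrac\eta2-2C_1\rho^2\ge\vp_{j_i}(s,Q_s),\qquad s\in[\tau_i,\tau_{i+1}].
\]
If $\tau_{i+1}<T$, this gives $\Psi_{\tau_{i+1}}\ge u(z_{i+1})+\eta$. At the last step it gives $\Psi_T\ge u(T,Q_T)\ge\tg(Q_T)$. We conclude by Lemma \ref{lem:face}.
\end{proof}

\subsection{Full characterization of the super-hedging price}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps>0$ and set $\vp^\pm:=g_\eps\pm(\eps+C_\eps(T-t))$. For $C_\eps$ large, $\vp^+$ is an upper patchwork with a single piece. By (A1) and \eqref{A}, $\vp^-$ is a lower one. Let $\mathcal U_\eps^+$ be the set of upper patchworks with $\vp_0=\vp^+$, and $\mathcal U_\eps^-$ the set of lower patchworks with $\vp_0=\vp^-$. Taking unions of families shows that these sets are stable under minima and maxima respectively. Put
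\[
\overline w_\eps:=\inf\mathcal U^+_\eps,\qquad \underline w_\eps:=\sup\mathcal U^-_\eps .
\]
The first is upper and the second lower semicontinuous. By Propositions \ref{prop:low} and \ref{prop:up}, for $t<T$,
\begin{equation}\label{sand}
\vp^-(t,q)\le\underline w_\eps(t,q)\le\vr(t,x,y)-\Gamma(x')+q'\cdot x'\le\overline w_\eps(t,q)\le\vp^+(t,q).
\end{equation}
The same holds if the price is defined with continuous $b,\alpha,\beta$.

\emph{Step 1. $\overline w_\eps$ is a subsolution.} Otherwise a test function $\psi$ touches it from above at some $z_0=(t_0,q_0)$ with $\dt\psi+H(\cdot,D\psi,D^2\psi)<0$ there. Pick $N\in\Nc$ with $N>D^2\psi(z_0)$ and $\dt\psi(z_0)+G(z_0,D\psi(z_0),N)<0$. Let $\vp$ be the first order Taylor polynomial of $\psi$ at $z_0$, plus
\[
\tfrac12(q-q_0)\cdot N(q-q_0)+K(t-t_0)^2 .
\]
For $K$ large and a small relatively open ball $O$ around $z_0$, we have $\Lc\vp<0$ on $\bar O$ and $\vp>\overline w_\eps$ on $\partial O$. By compactness and stability under minima, there are $u\in\mathcal U_\eps^+$ and $\kappa>0$ with $\vp-\kappa>u$ on $\partial O$. Adding the piece $(\vp-\kappa,O)$ to $u$ gives an element of $\mathcal U^+_\eps$ that is smaller than $\overline w_\eps$ at $z_0$. This is absurd.

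\emph{Step 2. $\underline w_\eps$ is a supersolution.} Otherwise $\psi$ touches it from below at $z_0$ with $\dt\psi+H(\cdot,D\psi,D^2\psi)>0$ there. Let $\vp$ be the second order Taylor polynomial of $\psi$ at $z_0$, minus a small multiple of $|z-z_0|^2$. Recall that $G\ge H$, and that $H$ is continuous and non-decreasing in $N$. Hence $\vp$ satisfies the differential condition for a lower piece on a small ball $O$ around $z_0$, for some $r>0$. Also $\vp<\underline w_\eps$ on $\partial O$. As before, a piece $(\vp+\kappa,O)$ can be added to some element of $\mathcal U_\eps^-$, a contradiction.

\emph{Step 3. Conclusion.} Proposition \ref{prop:comp} and \eqref{sand} give $\overline w_\eps\le\underline w_\eps+2\eps$. The middle term of \eqref{sand} is therefore a function $w(t,q)$ that does not depend on $p$. It is the uniform limit of both $\overline w_\eps$ and $\underline w_\eps$. So it is continuous and, by stability, a viscosity solution. Moreover $|w-\tg|\le2\eps+C_\eps(T-t)$. Uniqueness follows from Proposition \ref{prop:comp}. The formula for $\vc$ is obtained by minimizing over $y$. The minimum is attained because $w$ grows quadratically in $q'$.
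\end{proof}

Taking $u_1=u_2=w$ in Proposition \ref{prop:comp} shows that $w$ is uniformly continuous in $t$, uniformly in $q$.

\section{The pricing equation for covered options}\label{sec:cov}

In this section $m=d$. Then $p=x$, the functions $G$ and $H$ do not depend on $q$, and $\vc=\Gamma-w^*$. At maturity $\vc$ tends to the face-lifted payoff $\Gamma-\conv(\Gamma-g)$. For $M<\bg(x)$, define the monotone envelope
\[
\hat F(t,x,M):=\inf\{\bar F(t,x,\gamma):\ M<\gamma<\bg(x)\}=H\big(t,x,(\bg(x)-M)^{-1}\big).
\]
It equals $\bar F$ when $\bar F$ is non-decreasing in $\gamma$. The multi-asset form of \eqref{old} is
\begin{equation}\label{primal}
\min\{-\dt\vp-\hat F(\cdot,D^2\vp),\ \lambda_{\min}(\bg-D^2\vp)\}=0\quad\text{on }[0,T)\times\R^d .
\end{equation}
Since $\Gamma-\vc$ is convex, $\vc$ satisfies the constraint. It is a viscosity subsolution (supersolution) of \eqref{primal} if $-\dt\vp-\hat F(\cdot,D^2\vp)\le0$ (respectively $\ge0$) for all test functions touching it from above (below) with $D^2\vp<\bg$ at the contact point.

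For $e\in\R^d\setminus\{0\}$, set
\[
\hat F^e(t,x,M):=\lim_{\kappa\to\infty}\hat F(t,x,M-\kappa\,e\otimes e)\in[-\infty,\infty).
\]
We say that the model is \emph{convex at infinity} if $\hat F^e(t,x,\cdot)$ is convex on $\{M<\bg(x)\}$ for all $(t,x,e)$. This holds if $\bar F$ is convex in $\gamma$, or if all the limits are $-\infty$. It always holds for $d=1$, because $\hat F^e$ then does not depend on $M$.

\begin{theo}\label{crit}
The covered price $\vc$ is a viscosity supersolution of \eqref{primal}. Moreover:
\begin{itemize}
\item[\rm(a)] If the model is convex at infinity, then for every payoff $w(t,\cdot)$ is convex and $\vc$ is a viscosity solution of \eqref{primal}.
\item[\rm(b)] Assume that $\bg$ is constant, that $G$ depends only on $N$, and that for some $0<\lambda_0\le\lambda_1$,
\[
\lambda_0\tr N'\le G(N+N')-G(N)\le\lambda_1\tr N'\qquad\text{for }N>0,\ N'\ge0 .
\]
If the model is not convex at infinity, there is a continuous payoff, constant outside a compact set, for which $\vc$ is not a subsolution of \eqref{primal}.
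\end{itemize}
\end{theo}

\begin{example}
In Example \ref{ex:lin} take $f=\sigma_\circ=I$, and subtract $\kappa\sin(\tr N-d)$ from $F$, where $0<\kappa<\frac12$. Then $G(N)=h(\tr N)$ with $h(n)=\frac12(n-d)+\kappa\sin(n-d)$. For $d\ge2$ we get $\hat F^e(I-sI)=h((d-1)/s)$. This is not convex in $s>0$, because $2h'(n)+nh''(n)$ takes negative values. An arbitrarily small bounded change of the trading cost thus invalidates \eqref{primal}, while Theorem \ref{main} still gives the price.
\end{example}

\begin{lemme}\label{lem:leg}
The function $\vc$ is a supersolution of \eqref{primal}. It is a subsolution if and only if $\conv w$ is a subsolution of \eqref{pde}.
\end{lemme}

\begin{proof}
Let $\vp$ be smooth with $D^2\vp<\bg$ at $(t_0,x_0)$, and let $q_0:=D(\Gamma-\vp)(t_0,x_0)$. The local Legendre transform $\psi$ of $\Gamma-\vp$ is smooth near $(t_0,q_0)$. At corresponding points,
\[
\dt\psi=\dt\vp,\qquad D\psi=x,\qquad D^2\psi=(\bg-D^2\vp)^{-1}.
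\]
So $\dt\psi+H(\cdot,D\psi,D^2\psi)=\dt\vp+\hat F(\cdot,D^2\vp)$. Every smooth $\psi$ with $D^2\psi>0$ arises locally in this way.

Suppose that $\vp$ touches $\vc$ from below. Then $w(t,q)\ge q\cdot x-(\Gamma-\vp)(t,x)$ for all $q$ and all $(t,x)$ near $(t_0,x_0)$. Equality holds at $(t_0,x_0)$ for some $q$, and the first order condition in $x$ shows that $q=q_0$. Thus $\psi$ touches $w$ from below, which proves the first assertion.

Next, $\vp$ touches $\vc$ from above if and only if $\psi$ touches $\conv w$ from above. The ``if'' part follows from $\Gamma-\vc=(\conv w)^*$, since $x_0$ is then a subgradient of $\conv w(t_0,\cdot)$ at $q_0$. Conversely, if $\vp$ touches from above, the convex function $x\mapsto w^*(t_0,x)-q_0\cdot x$ has a strict minimum at $x_0$. For $(t,q)$ near $(t_0,q_0)$, the supremum in $\conv w(t,q)=\sup_x\{q\cdot x-w^*(t,x)\}$ is therefore attained near $x_0$, and it is at most $\psi(t,q)$.

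Finally, any test function touching $\conv w$ from above has a non-negative Hessian. It can be made strictly convex by adding $\kappa|q-q_0|^2$, and we let $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}(a)]
Let $u\in\mathcal U^+_\eps$. Its convex envelope is continuous, because $u$ is Lipschitz in $t$ uniformly in $q$. We show that $\conv u$ is a supersolution of \eqref{pde}. Let $\psi$ touch it from below at $(t_0,q_0)$. Since $u$ grows quadratically, there are distinct points $q_1,\dots,q_n$ and weights $\lambda_i>0$ of sum one with
\[
q_0=\sum\lambda_iq_i,\qquad \conv u(t_0,q_0)=\sum\lambda_iu(t_0,q_i).
\]
Let $\vp^i$ be a piece active at $(t_0,q_i)$. The smooth function
\[
(t,(\tilde\lambda_i),(\tilde q_i))\mapsto\sum\tilde\lambda_i\vp^i(t,\tilde q_i)-\psi\Big(t,\sum\tilde\lambda_i\tilde q_i\Big),\qquad \sum\tilde\lambda_i=1,
\]
has a local minimum, equal to zero, at $(t_0,(\lambda_i),(q_i))$. Put $p:=D\psi(t_0,q_0)$ and $N_i:=D^2\vp^i(t_0,q_i)>0$. By the first order conditions, the tangent plane of $\psi(t_0,\cdot)$ at $q_0$ is tangent to each $\vp^i(t_0,\cdot)$ at $q_i$, and
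\begin{equation}\label{first}
\dt\psi(t_0,q_0)\le\sum\lambda_i\dt\vp^i(t_0,q_i)\le-\sum\lambda_iG(t_0,p,N_i).
\end{equation}
If $n=1$, then $D^2\psi\le N_1$ and the supersolution inequality follows.

If $n\ge2$, let $e:=q_1-q_2$. Move $q_i$ in a direction $h_i$, and move $(\lambda_1,\lambda_2)$ in the direction $(s,-s)$. After subtracting the common tangent plane, the second order condition reads
\[
k\cdot D^2\psi(t_0,q_0)\,k\le\sum\lambda_i\,h_i\cdot N_ih_i,\qquad k:=\sum\lambda_ih_i+se .
\]
Let $B:=\sum\lambda_iN_i^{-1}$ and $\kappa>0$. Given $\xi\in\R^d$, choose $h_i=N_i^{-1}\xi$ and $s=\kappa\,e\cdot\xi$. Then $k=(B+\kappa e\otimes e)\xi$, and the right side equals $\xi\cdot B\xi\le\xi\cdot k$. Hence $D^2\psi\le(B+\kappa e\otimes e)^{-1}$. Letting $\kappa\to\infty$ and using convexity at infinity, we get
\begin{align*}
H(t_0,p,D^2\psi)&\le\hat F^e(t_0,p,\bg(p)-B)\\
&\le\sum\lambda_i\hat F^e(t_0,p,\bg(p)-N_i^{-1})\le\sum\lambda_iG(t_0,p,N_i).
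\end{align*}
Together with \eqref{first}, this is the supersolution inequality.

We have $u\ge w$ and $\tg$ is convex. So $\conv u\ge\tg-\sup_q|w(t,q)-\tg(q)|$, and Proposition \ref{prop:comp} yields $w\le\conv u$. The family $\mathcal U^+_\eps$ is stable under minima and its infimum is at most $w+2\eps$. For every convex combination it follows that $w(t,\sum\lambda_iq_i)\le\sum\lambda_iw(t,q_i)+2\eps$. Thus $w(t,\cdot)$ is convex, and Lemma \ref{lem:leg} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}(b)]
Here $H$ is finite and depends only on $N$.

\emph{Step 1. A payoff for which $w$ is not convex.} Let $e$ be a unit vector such that $\hat F^e$ is not convex. For $B>0$, the matrix $N_e(B):=\lim_{\kappa\to\infty}(B+\kappa e\otimes e)^{-1}$ vanishes on $e$. On $e^\perp$ it is the inverse of the restriction of the quadratic form $B$. We have $\hat F^e(\bg-B)=H(N_e(B))$. Choose $B_0,B_1>0$ such that $s\mapsto H(N_e(B_s))$ is not convex on $[0,1]$, where $B_s:=(1-s)B_0+sB_1$. Define
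\[
k(se+z):=\tfrac12\,z\cdot N_e(B_s)z,\qquad z\perp e .
\]
The map $(z,B)\mapsto z\cdot B^{-1}z$ is jointly convex. So $k$ is smooth and convex on a compact convex neighborhood $U$ of the segment $[0,e]$. Also $k(se)=0$ and $D^2k(se)=N_e(B_s)$.

Extend $k$ to $\R^d$ as the supremum of its tangent planes at the points of $U$. For $C$ large, the convex function $\tilde k:=\max\{k,\Gamma^*-C\}$ equals $k$ on $U$, and it equals $\Gamma^*-C$ outside a compact set. The payoff $g:=\Gamma-\tilde k^*$ is continuous and constant outside a compact set, and $\tg=\tilde k$.

Fix $s\in[0,1]$ and $\kappa>0$. For small $r>0$, the functions
\[
k(q)\pm r|q-se|^2+(T-t)\big(H(N_e(B_s))\pm\kappa\big)
\]
are respectively a strict classical supersolution and subsolution on $\{|q-se|\le r\}$. They enclose $w$ at $t=T$, and on $\{|q-se|=r\}$ for $t$ close to $T$. By the maximum principle they enclose $w$ inside. Therefore
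\[
w(t,se)=(T-t)H(N_e(B_s))+o(T-t).
\]
Hence $w(T_1,\cdot)$ is not convex for some $T_1\in(0,T)$. Choose $\bar q$ and $r>0$ such that $w-\conv w\ge r$ on $\{T_1\}\times\{|q-\bar q|\le r\}$.

\emph{Step 2. The defect reaches the convex envelope.} Suppose that $\vc$ is a subsolution. By Lemma \ref{lem:leg}, so is $\conv w$. Let $\mathcal P(M):=\lambda_0\tr M^+-\lambda_1\tr M^-$. The assumption on $G$ gives $G(\tilde N)-G(N)\ge\mathcal P(\tilde N-N)$ for $N,\tilde N>0$. Since $\mathcal P$ is continuous and non-decreasing,
\begin{equation}\label{pucci}
H(N+M)\ge H(N)+\mathcal P(M)\qquad\text{for }N\ge0,\ M\in\Sd .
\end{equation}
Put $\Phi(\tau,z):=\tau^{-a}e^{-|z|^2/(4\lambda_0\tau)}$ with $a:=d\lambda_1/(2\lambda_0)$. A direct computation shows that $\partial_\tau\Phi\le\mathcal P(D^2\Phi)$. For $\delta>0$, set
\[
\chi(t,q):=r\delta^a\Big(\Phi(T_1-t+\delta,\,q-\bar q)-\delta^{-a}e^{-r^2/(4\lambda_0\delta)}\Big).
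\]
Then $\dt\chi+\mathcal P(D^2\chi)\ge0$ and $\chi(T_1,\cdot)\le(w-\conv w)(T_1,\cdot)$. Test functions touching $\conv w$ from above have non-negative Hessians. By \eqref{pucci}, $\conv w+\chi$ is thus a subsolution of \eqref{pde} on $[0,T_1)\times\R^d$.

The functions $w$, $\conv w$ and $\chi$ are uniformly continuous in time, uniformly in $q$. Proposition \ref{prop:comp} therefore gives $\conv w+\chi\le w$ at $t=0$. Let $q^*$ minimize $w(0,\cdot)$. Then $w(0,q^*)=\conv w(0,q^*)$, whereas $\chi(0,q^*)>0$ for small $\delta$. This contradiction ends the proof.
\end{proof}

\end{document}
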